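# Pole-free sectors for the Ablowitz–Segur, Hastings–McLeod and tritronquée solutions of the inhomogeneous Painlevé II equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Hu proved that the real Ablowitz–Segur solutions of $u''=2u^3+xu-\alpha$ have no real poles. We prove that they also have no poles in the closed sector $|\arg x|\le\pi/3$, and that this angle is optimal. Both pole-free statements extend to explicit regions of complex parameters. We then prove Novokshenov's conjecture on pole-free sectors for the Hastings–McLeod solution for every $\alpha\ge0$, and show that it fails for $\alpha$ close to $-1/2$. We also prove it for the decreasing tritronquée solutions when $|\alpha|<1$ and for the increasing ones when $|\alpha|<1/2$. The proofs use no numerical estimates.

## 1. Introduction

Consider

$$u''=2u^3+xu-\alpha. \tag{1.1}$$

Each solution is meromorphic and has Stokes multipliers $s_1,s_2,s_3$ satisfying $s_1-s_2+s_3+s_1s_2s_3=-2\sin\pi\alpha$. We use the normalization of [DH1, IK], recalled in Section 2. When $|\operatorname{Re}\alpha|<\frac12$, every such triple belongs to exactly one solution [FIKN]. For these $\alpha$ and $k\in\mathbb C$, let $u(x;\alpha,k)$ be the solution with

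$$s_1=-\sin\pi\alpha-ik,\qquad s_2=0,\qquad s_3=-\sin\pi\alpha+ik. \tag{1.2}$$

It is $O(1/x)$ as $x\to+\infty$ [IK]. The *real Ablowitz–Segur solutions* are those with $-\frac12<\alpha<\frac12$ and $-\cos\pi\alpha<k<\cos\pi\alpha$.

For every $\alpha>-\frac12$, the *Hastings–McLeod solution* $u_{HM}(x;\alpha)$ has the multipliers (1.2) with $k=\cos\pi\alpha$. It is real, has no real poles, and satisfies $u_{HM}\sim\sqrt{-x/2}$ as $x\to-\infty$ [CKV, K, DH2].

Put

$$S=\{re^{i\vartheta}: r\ge0,\ |\vartheta|\le\pi/3\},\qquad \omega=e^{2\pi i/3}.$$

### Previous results

The main theorem of Dai and Hu [DH1, Theorem 2] gives the asymptotics and connection formulas of the real Ablowitz–Segur solutions, and shows that they have no real poles. They obtain the same results for $\alpha,k\in i\mathbb R$. Later work counts real poles for $|\alpha|>\frac12$ [DH2] and treats singular asymptotics [Hu], total integrals [Ko] and the connection problem for the tau function [ILTZ].

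The best results I know on complex $k$ and on whole sectors concern $\alpha=0$.

- Bogatskiy, Claeys and Its [BCI] proved that $u(x;0,k)$ has no real poles if $k^2\notin[1,\infty)$.
- Bertola [B] proved that $u(x;0,k)$ has no poles where $\operatorname{Re}x^{3/2}\ge\frac32\ln|k|$, away from the negative axis. For $|k|\le1$ this region contains $S$.
- Huang, Xu and Zhang [HXZ] proved, using explicit approximate solutions and error bounds, that $u_{HM}(x;0)$ has no poles in $S\cup(-S)$.

The last result is a case of *Novokshenov's conjecture* ([N]; see [HXZ, Conjecture 1.1]). It says that if a 2- or 3-truncated solution has no poles near infinity in one of the sectors $j\pi/3<\arg x<(j+1)\pi/3$, then it has no poles in that sector at all. Hastings–McLeod solutions are 2-truncated and tritronquée solutions are 3-truncated.

For $\alpha\ne0$, pole-free sectors are known for large $|x|$ [IK, K, FIKN], and the pole region of $u_{HM}$ is known in the limit $\alpha\to\infty$ [SB]. Miller [Mi] excluded poles on a line for certain tritronquée solutions with complex $\alpha$.

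### New results

The first theorem strengthens the pole-free part of the Dai–Hu theorem, in both the variable and the parameters.

**Theorem 1.** Let $\alpha,k\in\mathbb C$ with $|\operatorname{Re}\alpha|<\frac12$, and let $u=u(\cdot\,;\alpha,k)$.

(a) If $|k-i\sin\pi\alpha|+|k+i\sin\pi\alpha|\le2$, then $u$ has no poles in $S\cup\mathbb R$.

(b) If $|k|^2+|\sin\pi\alpha|^2\le1+|\cos^2\pi\alpha-k^2|$ and $\cos^2\pi\alpha-k^2\notin(-\infty,0)$, then $u$ has no real poles.

(c) If $\alpha,k$ are real, $|k|\le\cos\pi\alpha$ and $(\alpha,k)\neq(0,0)$, then $u$ has infinitely many poles in each sector $|\arg x\mp\pi/3|<\eta$, for every $\eta>0$.

For real $\alpha$, the condition in (a) describes the filled ellipse

$$\frac{(\operatorname{Re}k)^2}{\cos^2\pi\alpha}+(\operatorname{Im}k)^2\le1 .$$

The parameter interval of Dai and Hu is its open minor axis. So **every real Ablowitz–Segur solution is pole-free in $S\cup\mathbb R$**, and by (c) the angle $\pi/3$ cannot be increased. The region in (b) contains a neighbourhood in $\mathbb C^2$ of both families of [DH1] and of the family of [BCI].

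**Theorem 2.**

(a) For every $\alpha>-\frac12$, $u_{HM}(\cdot\,;\alpha)$ has no poles in $S$.

(b) For every $\alpha\ge0$, it also has no poles in $-S$ or in the disc $|x|\le\sqrt3\,|\alpha-\frac12|^{2/3}$.

(c) There is $\delta>0$ such that, for $-\frac12<\alpha<-\frac12+\delta$, it has a non-real pole in the interior of $-S$.

Thus the theorem of [HXZ] extends from $\alpha=0$ to all $\alpha\ge0$. Since $u_{HM}$ is pole-free near infinity inside $-S$ [K], part (c) gives counterexamples to the unrestricted conjecture. I do not determine the exact range of negative $\alpha$ for which $-S$ is pole-free.

**Theorem 3.** Let $u$ solve (1.1) with $\alpha$ real.

(a) (Decreasing tritronquée.) If $|\alpha|<1$ and $s_2=s_3=0$, then all poles lie in the open sector $\pi<\arg x<5\pi/3$.

(b) (Increasing tritronquée.) If $|\alpha|<\frac12$, $s_1=-ie^{-i\pi\alpha}$ and $s_3=-s_2=ie^{i\pi\alpha}$, then all poles lie in the open sector $0<\arg x<2\pi/3$.

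In each case a closed sector of angle $4\pi/3$ is pole-free. The other tritronquée solutions are obtained through the symmetries $u(x)\mapsto\omega u(\omega x)$ and $(u,\alpha)\mapsto(-u,-\alpha)$. Part (a) fails at $\alpha=\pm1$, where $u=\pm1/x$. To my knowledge, part (b) is new even for $\alpha=0$.

### Method and credit

At a pole, the Lax pair reduces to an anharmonic oscillator with the same Stokes data. This idea is classical [IN, FIKN]; see also [Ma, BCG].

For Theorem 1 we combine the pairing used in vanishing lemmas, as in [CKV, DH1], with a maximum principle for $L^1$ norms on rays. For Theorems 2 and 3, a pole forces two eigenvalue problems to share an eigenvalue, and quadratic forms on suitable complex lines rule this out. The Fourier transform used there is in the spirit of Buslaev and Grecchi [BG]. Section 7 uses the standard Boutroux-type rescaling.

## 2. The linear equation at a pole

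We use the following standard facts; see [FIKN, Chapters 4, 5, 11], [IK] and [DH1, Section 2].

At a pole $x_0$ of a solution of (1.1),

$$u(x)=-\frac{\varepsilon}{x-x_0}+O(x-x_0),\qquad\varepsilon=\pm1. \tag{2.1}$$

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and let $\theta=i(\frac43\lambda^3+x\lambda)$. The Lax pair is

$$v_\lambda=\big[-i(4\lambda^2+x+2u^2)\sigma_3-(4\lambda u+\alpha/\lambda)\sigma_2-2u'\sigma_1\big]v,\qquad v_x=[-i\lambda\sigma_3-u\sigma_2]v.$$

It has vector solutions $v_j$, $j\in\mathbb Z$, which are the columns of the canonical matrix solutions. They are holomorphic for $\lambda$ on the Riemann surface of the logarithm and $x$ away from the poles. As $\lambda\to\infty$ in closed subsectors of

$$\Sigma_j=\{(j-2)\pi/3<\arg\lambda<(j+1)\pi/3\},$$

they satisfy, locally uniformly in $x$,

$$v_j=\big((1,0)^T+O(\lambda^{-1})\big)e^{-\theta}\quad(j\text{ even}),\qquad v_j=\big((0,1)^T+O(\lambda^{-1})\big)e^{\theta}\quad(j\text{ odd}).$$

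The Stokes multipliers are defined by $v_{j+1}=v_{j-1}+s_jv_j$. They do not depend on $x$, and $s_{j+3}=-s_j$.

Write $(T\psi)(\lambda)=\psi(e^{i\pi}\lambda)$.

**Lemma 1.** Let $x_0$ be a pole as in (2.1). Put $\nu=\alpha-\varepsilon/2$ and $c=-\varepsilon i$. For some $C\in\mathbb C$, the equation

$$\psi''=\Big(-16\lambda^4-8x_0\lambda^2+C+\frac{\nu^2-1/4}{\lambda^2}\Big)\psi \tag{2.2}$$

has solutions $\psi_j$ with the following properties, where $\theta$ is evaluated at $x=x_0$. In closed subsectors of $\Sigma_j$,

$$\psi_j=\lambda^{-1}e^{-\theta}(1+O(\lambda^{-1}))\quad(j\text{ even}),\qquad \psi_j=c\lambda^{-1}e^{\theta}(1+O(\lambda^{-1}))\quad(j\text{ odd}). \tag{2.3}$$

Moreover,

$$\psi_{j+1}=\psi_{j-1}+s_j\psi_j,\qquad T\psi_{j+3}=(-1)^{j+1}c\,\psi_j. \tag{2.4}$$

*Proof.* Put $V=u^2-\varepsilon u'$ and $w=x+2V$. By (2.1), both are holomorphic at $x_0$. Equation (1.1) gives

$$w'=1+2\varepsilon\alpha-2\varepsilon uw. \tag{2.5}$$

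With $\beta=\varepsilon\alpha$, it follows that $w(x_0)=0$, $w'(x_0)=-1-2\beta$ and $V(x_0)=-x_0/2$.

For a solution $v=(v^{(1)},v^{(2)})^T$ of the Lax pair, set $y=v^{(1)}+cv^{(2)}$ and $z=v^{(1)}-cv^{(2)}$. Then

$$y_x=-\varepsilon uy-i\lambda z,\qquad z_x=\varepsilon uz-i\lambda y,\qquad y_\lambda=-\varepsilon(4\lambda u+\alpha/\lambda)y-i(4\lambda^2+w)z.$$

Eliminating $z$ and using (2.5), we get

$$y_{xx}=(V-\lambda^2)y,\qquad \lambda y_\lambda=(4\lambda^2+w)y_x+\tfrac12(1-w')y. \tag{2.6}$$

The first equation shows that $y$ extends holomorphically to $x=x_0$. Cauchy's formula on a small circle about $x_0$ shows that the extension is jointly holomorphic in $(\lambda,x)$.

Let $y_j$ correspond to $v_j$. The function $y_je^{\theta}-1$ for even $j$, or $y_je^{-\theta}-c$ for odd $j$, is $O(1/\lambda)$ uniformly on that circle. By the maximum principle it is $O(1/\lambda)$ at $x_0$. Hence $\psi_j(\lambda)=y_j(\lambda,x_0)/\lambda$ satisfies (2.3) and the first relation in (2.4).

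At $x_0$, the second equation in (2.6) and its $x$-derivative read

$$\lambda y_\lambda=4\lambda^2y_x+(1+\beta)y,\qquad \lambda y_{x\lambda}=-\big(4\lambda^4+2x_0\lambda^2+\tfrac12w''(x_0)\big)y-\beta y_x.$$

With $y=\lambda\psi$, the first gives $4y_x=\psi'-\beta\psi/\lambda$. The second then gives (2.2) with $C=-2w''(x_0)$, because $\beta^2-\beta=\nu^2-\frac14$.

Finally, $T$ maps solutions of (2.2) to solutions. On the bisector of $\Sigma_j$, the functions $\psi_j$ and $T\psi_{j+3}$ decay while $\psi_{j+1}$ grows. So $T\psi_{j+3}$ is a multiple of $\psi_j$, and (2.3) gives the constant. ∎

## 3. Proof of Theorem 1(a) and (b)

Let $x_0$ be a pole of $u(\cdot\,;\alpha,k)$. Since $0<|\operatorname{Re}\nu|<1$, equation (2.2) has a Frobenius basis $\lambda^{1/2\pm\nu}h_\pm(\lambda^2)$ with $h_\pm$ entire. The exponents are $\varepsilon\alpha$ and $1-\varepsilon\alpha$. So every solution is $O(|\lambda|^{-|\operatorname{Re}\alpha|})$ as $\lambda\to0$ with bounded argument.

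Since $s_2=0$, we have $\psi_1=\psi_3$. For $0\le\arg\lambda\le\pi$ define

$$F=c^{-1}\psi_1e^{-\theta},\qquad F^\#(\lambda)=\overline{F(-\bar\lambda)},\qquad\Phi=FF^\#,\qquad G_j=\psi_je^{\theta}\quad(j=0,2,4).$$

At infinity, $F\sim1/\lambda$ in the closed upper half-plane and $G_j\sim1/\lambda$ in $\Sigma_j$. In particular

$$0<\|F\|^2:=\int_{\mathbb R}|F|^2\,d\lambda<\infty.$$

From (2.4),

$$G_2-G_0=cs_1e^{2\theta}F,\qquad G_4-G_2=cs_3e^{2\theta}F, \tag{3.1}$$

$$G_0(r)=-F(-r),\qquad G_4(-r)=-F(r)\qquad(r>0). \tag{3.2}$$

**An identity.** Let $J_j(\vartheta)=\int_0^{\infty e^{i\vartheta}}G_jF^\#\,d\lambda$. The integrand is $O(|\lambda|^{-2|\operatorname{Re}\alpha|})$ at zero, with $2|\operatorname{Re}\alpha|<1$, and it is $O(\lambda^{-2})$ at infinity in $\Sigma_j$. Cauchy's theorem gives

$$J_0(0)=J_0(\pi/6),\qquad J_2(\pi/6)=J_2(5\pi/6),\qquad J_4(5\pi/6)=J_4(\pi).$$

By (3.2), $J_4(\pi)-J_0(0)=\|F\|^2$. Using (3.1), we obtain

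$$\|F\|^2=c\,(s_1I_1+s_3I_3),\qquad I_1=\int_0^{\infty e^{i\pi/6}}e^{2\theta}\Phi\,d\lambda,\quad I_3=\int_0^{\infty e^{5i\pi/6}}e^{2\theta}\Phi\,d\lambda. \tag{3.3}$$

**A bound on rays.** Put $M(\vartheta)=\int_0^\infty|\Phi(re^{i\vartheta})|\,dr$. We claim that

$$M(\vartheta)\le\tfrac12\|F\|^2\qquad(0\le\vartheta\le\pi). \tag{3.4}$$

For $\vartheta=0$ and $\vartheta=\pi$, this follows from $2|F(r)F(-r)|\le|F(r)|^2+|F(-r)|^2$.

For other $\vartheta$, let $h(z)=e^z\Phi(e^z)$. This function is holomorphic on the strip $0\le\operatorname{Im}z\le\pi$ and decays exponentially at both ends. Choose a measurable function $\kappa$ on $\mathbb R$ with $|\kappa|=1$ and $\kappa(t)h(t+i\vartheta)=|h(t+i\vartheta)|$. Then

$$H(z)=\int_{\mathbb R}\kappa(t)h(t+z)\,dt$$

is bounded and continuous on the strip and holomorphic inside it. On the two edges it is bounded by $M(0)$ and $M(\pi)$. Since $H(i\vartheta)=M(\vartheta)$, the Phragmén–Lindelöf principle gives (3.4).

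**No poles in $S$.** The hypothesis of (a) is $|s_1|+|s_3|\le2$. Suppose that $x_0\in S$. If $|\lambda|=r$ and $\arg\lambda$ equals $\pi/3-\delta$ or $2\pi/3+\delta$, with $0\le\delta\le\pi/6$, then

$$\operatorname{Re}2\theta\le-\tfrac83r^3\sin3\delta+2|x_0|r\sin\delta\le\big(2|x_0|r-\tfrac83r^3\big)\sin\delta.$$

This is bounded above. We may therefore rotate the contour of $I_1$ to $\arg\lambda=\pi/3$ and that of $I_3$ to $\arg\lambda=2\pi/3$.

On these two rays $|e^{2\theta}|\le1$. The argument of $e^{2\theta}\Phi$ is not constant on either ray, because $\Phi\sim-\lambda^{-2}$ and $|\operatorname{Im}\theta|\to\infty$. Hence (3.4) gives the strict inequalities

$$|I_1|<\tfrac12\|F\|^2,\qquad |I_3|<\tfrac12\|F\|^2.$$

These contradict (3.3) when $|s_1|+|s_3|\le2$.

**No real poles.** Suppose that $x_0\in\mathbb R$. The reflection $\lambda\mapsto-\bar\lambda$ conjugates both $\theta$ and $\Phi$, so $I_3=-\bar I_1$. The function $e^{2\theta}$ is bounded for $0\le\arg\lambda\le\pi/6$, so we may rotate the contour of $I_1$ to the positive axis. As before, $|I_1|<\frac12\|F\|^2$. With $\zeta=2cI_1/\|F\|^2$, identity (3.3) becomes

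$$s_1\zeta+s_3\bar\zeta=2,\qquad 0<|\zeta|<1. \tag{3.5}$$

This is impossible if $|s_1|+|s_3|\le2$, which completes (a).

For (b), write $s_1\zeta=1+d$, $s_3\bar\zeta=1-d$ and $t=|\zeta|^{-2}>1$. Then $td^2=t-s_1s_3$, so

$$\tfrac12(|s_1|^2+|s_3|^2)=t+|t-s_1s_3|\ge1+|1-s_1s_3|.$$

Equality requires $t$ to lie on the segment from $1$ to $s_1s_3$, and hence requires $s_1s_3\in(1,\infty)$. By (1.2), the left side equals $|k|^2+|\sin\pi\alpha|^2$, and $1-s_1s_3=\cos^2\pi\alpha-k^2$. This contradicts the hypotheses of (b). ∎

## 4. Two eigenvalue problems

From now on $\alpha$ and $\nu$ are real. In (2.2) substitute

$$t=2^{2/3}e^{-i\pi}\lambda^2,\qquad\psi=\lambda^{1/2+\nu}\phi(t),\qquad\xi=-2^{-1/3}x_0,\qquad E=2^{-8/3}C.$$

The equation becomes

$$-t\phi''-(1+\nu)\phi'+(t^2+\xi t)\phi=E\phi. \tag{4.1}$$

We also consider

$$-\chi''+\big[\tfrac14(p^2-\xi)^2+\nu p\big]\chi=-E\chi. \tag{4.2}$$

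Define two properties of a triple $(\nu,\xi,E)$.

- $\mathrm{Half}(\nu,\xi,E)$: we have $\nu>-1$, and (4.1) has an entire solution $\phi\not\equiv0$ with $\phi'/\phi\sim-t^{1/2}$ as $t\to\infty$ in $|\arg t|\le\pi/3$.
- $\mathrm{Line}(\nu,\xi,E)$: equation (4.2) has a solution $\chi\not\equiv0$ with $\chi'/\chi\sim\mp p^2/2$ as $p\to\infty$ in $|\arg(\pm p)|\le\pi/3$.

Call a solution of (2.2) *$j$-recessive* if it has the behaviour (2.3) in $\Sigma_j$, up to a nonzero constant factor.

**Lemma 2.** Consider (2.2) with any $x_0,C\in\mathbb C$.

(i) If $\nu>-1$ and a 2-recessive solution has the form $\lambda^{1/2+\nu}h(\lambda^2)$ with $h$ entire, then $\mathrm{Half}(\nu,\xi,E)$ holds.

(ii) If some solution is both 1-recessive and 3-recessive, then $\mathrm{Line}(\nu,\xi,E)$ holds.

*Proof.* (i) The corresponding $\phi$ is entire. The sector $\Sigma_2$ becomes $|\arg t|<\pi$, and $\theta\sim\frac23t^{3/2}$ there. By Cauchy's estimates, (2.3) may be differentiated in closed subsectors.

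(ii) The corresponding $\phi$ is holomorphic in $|\arg t|<\pi$. It decays exponentially, with all its derivatives, in small sectors around $\arg t=\pm\pi/2$. For real $p$ put

$$f(p)=\int_{1+i\mathbb R}e^{-pt}\phi(t)\,dt.$$

Then $e^pf(p)$ is a nonzero Schwartz function. Transforming (4.1) gives

$$f''+(p^2-\xi)f'+(1-\nu)pf=Ef.$$

So $\chi=e^gf$, with $g=p^3/6-\xi p/2$, solves (4.2).

We use the standard asymptotics for equations with polynomial coefficients [Si]. At $+\infty$, equation (4.2) has a dominant solution $\sim p^{-1+\nu}e^{g}$ and a recessive solution $\sim p^{-1-\nu}e^{-g}$. The recessive asymptotics hold, and may be differentiated, in $|\arg p|<\pi/2$. The analogous statements hold at $-\infty$.

As $p\to+\infty$ we have $e^{-g}\chi=O(e^{-p})$, so $\chi$ is recessive there. As $p\to-\infty$ we have $\chi=O(|e^{g-p}|)\to0$, so $\chi$ is recessive there too. ∎

We record two further facts.

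**Rotation.** If $\psi$ is a $(j+1)$-recessive solution of (2.2), then $\psi(e^{i\pi/3}\lambda)$ is a $j$-recessive solution of (2.2) with $(x_0,C)$ replaced by $(\omega^2x_0,\omega C)$. This changes the parameters by

$$(\xi,E)\longmapsto(\omega^2\xi,\ \omega E). \tag{4.3}$$

**An eigenvector of $T$.** Suppose that $s_1=-ie^{-i\pi\alpha}$ and $s_3=ie^{i\pi\alpha}$. Then $s_1s_3=1$, and (2.4) gives $\psi_{-1}=\psi_1+s_3\psi_0=s_3\psi_2$. Hence

$$T\psi_2=c\psi_{-1}=\varepsilon e^{i\pi\alpha}\psi_2=e^{i\pi(1/2+\nu)}\psi_2. \tag{4.4}$$

## 5. Proof of Theorem 2(a) and (b)

**Lemma 3.** Let $\nu\ge-\frac12$ and $n=|\nu|$. Suppose that

$$\xi=a^2e^{2i\mu}-2be^{-i\mu},\qquad a,b\ge0,\qquad 2ab=n, \tag{5.1}$$

and that one of the following holds:

- (A) $0\le\mu\le\pi/6$;
- (B) $0<\mu\le\pi/3$ and $a^2\le2b\cos\mu$.

Then there is no $E$ for which both $\mathrm{Half}(\nu,\xi,E)$ and $\mathrm{Line}(\nu,\xi,E)$ hold.

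*Proof.* Suppose that both hold. Put

$$m=ae^{i\mu},\qquad\tau=be^{-i\mu},\qquad D=e^{-i\mu}(E-nm+\tau^2).$$

Then $\xi=m^2-2\tau$ and $2m\tau=n$.

*The half-line problem.* We have $t^2+\xi t-nm+\tau^2=(t-\tau)^2+m^2t-nm$. So $f(r)=\phi(e^{-i\mu}r)$ satisfies

$$-r^{-\nu}(r^{\nu+1}f')'+\big[e^{-3i\mu}(r-b)^2+a^2r-na\big]f=Df.$$

Multiply by $r^\nu\bar f$ and integrate over $[0,L]$. There is no boundary term at zero, and $f'/f\sim-e^{-3i\mu/2}r^{1/2}$ at infinity. Hence, as $L\to\infty$,

$$\begin{aligned}D\int_0^L|f|^2r^\nu dr={}&L^{\nu+3/2}|f(L)|^2\big(e^{-3i\mu/2}+o(1)\big)+e^{-3i\mu}\int_0^L(r-b)^2|f|^2r^\nu dr\\&+\int_0^L\big(r|f'|^2+(a^2r-na)|f|^2\big)r^\nu dr.\end{aligned}$$

In case (B), taking imaginary parts for one large $L$ gives

$$\operatorname{Im}D<0. \tag{5.2}$$

In case (A), $f$ decays exponentially and we let $L\to\infty$. After an integration by parts, the last integral equals

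$$\int_0^\infty|f'+af|^2r^{\nu+1}dr+(1+\nu-n)\,a\int_0^\infty|f|^2r^\nu dr.$$

Here $1+\nu-n\ge0$ because $\nu\ge-\frac12$. Since also $\cos3\mu\ge0$, we get

$$\operatorname{Re}D\ge0. \tag{5.3}$$

*The line problem.* Put $X(q)=\chi(\pm(q-m))$, with the sign chosen so that $\pm\nu=n$. Expanding the potential in (4.2) gives

$$-X''+q^2\big[(q/2-m)^2+\tau\big]X=-e^{i\mu}DX. \tag{5.4}$$

In case (B), multiply by $e^{-i\mu}\bar X$ and integrate over real $q$, where $X$ decays rapidly. The cubic term has the real coefficient $-a$, so it does not contribute to the imaginary part. We get

$$\operatorname{Im}D\int_{\mathbb R}|X|^2dq=\sin\mu\int_{\mathbb R}\Big(|X'|^2+\big[\tfrac14q^4+(2b\cos\mu-a^2)q^2\big]|X|^2\Big)dq>0.$$

This contradicts (5.2).

In case (A), put $Y(r)=X(e^{i\mu}r)$ for real $r$. Then

$$-DY=-e^{-3i\mu}Y''+\big[e^{3i\mu}r^2(r/2-a)^2+br^2\big]Y,$$

and $Y'/Y\sim\mp e^{3i\mu}r^2/2$ as $r\to\pm\infty$. Multiply by $\bar Y$ and integrate by parts over $[-L,L]$. The two boundary terms are $\frac12L^2|Y(\pm L)|^2(1+o(1))$, which have positive real part for large $L$. The integrals on the right have nonnegative real part, since $\cos3\mu\ge0$. So $\operatorname{Re}D<0$, which contradicts (5.3). ∎

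**Proof of Theorem 2(a), (b).** For $-\frac12<\alpha<0$, part (a) is contained in Theorem 1(a). Let $\alpha\ge0$, and let $x_0$ be a pole of $u_{HM}$. Then $\nu=\alpha-\varepsilon/2\ge-\frac12$.

Since $\psi_1=\psi_3$, Lemma 2(ii) gives $\mathrm{Line}(\nu,\xi,E)$.

Next, $T\psi_1=T\psi_3=-c\psi_0$ is not proportional to $\psi_1$. So $T$ is not scalar on the solution space, and its eigenspaces are one-dimensional. Because $\nu>-1$, equation (2.2) has a Frobenius solution $\lambda^{1/2+\nu}h(\lambda^2)$ with $h$ entire and $h(0)=1$. By (4.4), $\psi_2$ is a multiple of it. Lemma 2(i) gives $\mathrm{Half}(\nu,\xi,E)$.

It remains to show that Lemma 3 applies whenever $x_0$ lies in one of the stated regions. Since $u_{HM}$ is real, we may assume $\operatorname{Im}\xi\ge0$.

If $\xi$ is real, the equations $a^2-2b=\xi$ and $2ab=n$ have a solution with $a,b\ge0$. So (A) holds with $\mu=0$.

Otherwise write $\xi=Re^{i\gamma}$ with $R>0$ and $0<\gamma<\pi$. Put $\mu_0=\min(\gamma/2,\pi-\gamma)\le\pi/3$. For $0<\mu\le\mu_0$ with $\mu<\pi/3$, the first equation in (5.1) has the nonnegative solution

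$$a^2=R\,\frac{\sin(\gamma+\mu)}{\sin3\mu},\qquad 2b=R\,\frac{\sin(\gamma-2\mu)}{\sin3\mu}.$$

The remaining condition in (5.1) is $N(\mu)=n^2$, where

$$N(\mu)=(2ab)^2=R^3\,\frac{\sin(\gamma+\mu)\sin^2(\gamma-2\mu)}{\sin^33\mu}.$$

We have $N(\mu)\to\infty$ as $\mu\to0$. If $\gamma\ne2\pi/3$, then $N(\mu_0)=0$, so $N(\mu)=n^2$ has a root in $(0,\mu_0]$. Also

$$a^2-2b\cos\mu=\frac{R\sin\mu}{\sin3\mu}\big(2\cos\gamma+\cos(\gamma-2\mu)\big), \tag{5.5}$$

which is nonpositive when $\gamma\ge2\pi/3$. There are four cases.

1. *$0<\gamma\le\pi/3$.* The root satisfies $\mu\le\pi/6$, so (A) holds. This covers $x_0\in-S$.

2. *$2\pi/3<\gamma<\pi$.* Then (B) holds by (5.5).

3. *$\gamma=2\pi/3$.* Here $N(\mu)\to4R^3/27$ as $\mu\to\pi/3$. If $n^2>4R^3/27$, there is a root $\mu<\pi/3$, and (B) holds by (5.5). Otherwise take $\mu=\pi/3$, choose $a^2\in[0,R/3]$ with $a^2(R-a^2)^2=n^2$, and set $2b=R-a^2$. Then (5.1) holds and $a^2\le b$, which is (B). Cases 2 and 3 cover $x_0\in S$.

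4. *$\pi/3<\gamma<2\pi/3$ and $|x_0|\le\sqrt3\,|\alpha-\frac12|^{2/3}$.* Here $\mu_0>\pi/6$. With $\delta=\gamma-\pi/3$,
$$N(\pi/6)=R^3\cos\delta\,\sin^2\delta\le\frac{2R^3}{3\sqrt3}=\frac{|x_0|^3}{3\sqrt3}\le(\alpha-\tfrac12)^2\le n^2.$$
So there is a root $\mu\le\pi/6$, and (A) holds.

In each case Lemma 3 gives a contradiction. ∎

## 6. Proof of Theorem 3

We have $-\omega^2=e^{i\pi/3}$ and $-\omega=e^{-i\pi/3}$. So for positive numbers $P,P',Q,Q'$, the quotient

$$Z=\frac{P-\omega^2P'}{Q-\omega Q'}\quad\text{is nonzero and satisfies}\quad 0<\arg Z<\frac{2\pi}3. \tag{6.1}$$

**Part (a).** We first show that the operator $-d^2/dp^2+p^4/4+\nu p$ on $L^2(\mathbb R)$ is strictly positive for $|\nu|<\frac32$. Its lowest eigenvalue is continuous in $\nu$ and positive at $\nu=0$. So it suffices to exclude the eigenvalue zero.

The zero-energy solution that decays at $+\infty$ is

$$\chi_\nu(p)=e^{-p^3/6}\,U\big(\tfrac{1+\nu}3,\tfrac23,\tfrac{p^3}3\big)\qquad(p>0),$$

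where $U$ is the confluent hypergeometric function of the second kind. The expansion of $U$ at zero gives

$$\chi_\nu(0)=\frac{\Gamma(1/3)}{\Gamma(\frac{2+\nu}3)},\qquad\chi_\nu'(0)=\frac{3^{-1/3}\,\Gamma(-1/3)}{\Gamma(\frac{1+\nu}3)}.$$

The solution that decays at $-\infty$ is $\chi_{-\nu}(-p)$. By the reflection formula for $\Gamma$, the Wronskian of the two is a nonzero constant times

$$\sin\frac{\pi(1-\nu)}3+\sin\frac{\pi(1+\nu)}3=\sqrt3\cos\frac{\pi\nu}3.$$

This does not vanish for $|\nu|<\frac32$, which proves positivity.

Now let $x_0$ be a pole. Since $|\alpha|<1$, we have $|\nu|<\frac32$. Since $s_2=s_3=0$, we have $\psi_1=\psi_3$ and $\psi_2=\psi_4$. Lemma 2(ii) and (4.3) give both $\mathrm{Line}(\nu,\xi,E)$ and $\mathrm{Line}(\nu,\omega^2\xi,\omega E)$.

Normalize each eigenfunction in $L^2(\mathbb R)$, multiply its equation by its conjugate, and integrate. This gives

$$-E-\xi^2/4=P-\xi Q,\qquad \omega(-E-\xi^2/4)=P'-\omega^2\xi Q'.$$

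Here

$$P=\int_{\mathbb R}\big(|\chi'|^2+(p^4/4+\nu p)|\chi|^2\big)dp>0,\qquad Q=\tfrac12\int_{\mathbb R} p^2|\chi|^2dp>0,$$

and $P',Q'$ are the same integrals for the second eigenfunction. Eliminating $E$ gives $\xi=Z$. Since $x_0=-2^{1/3}\xi$, (6.1) gives $\pi<\arg x_0<5\pi/3$.

**Part (b).** Let $x_0$ be a pole. Now $0<|\nu|<1$, so the Frobenius solutions $\lambda^{1/2\pm\nu}h_\pm(\lambda^2)$ are eigenvectors of $T$ with distinct eigenvalues. By (4.4) and Lemma 2(i), $\mathrm{Half}(\nu,\xi,E)$ holds.

Since $s_1s_2=-1$, (2.4) gives $\psi_0=\psi_2-s_1\psi_1=-s_1\psi_3$. Therefore

$$T\psi_3=-c\psi_0=cs_1\psi_3=e^{i\pi(1/2-\nu)}\psi_3.$$

Equation (2.2) depends only on $\nu^2$. So Lemma 2(i) and (4.3) give $\mathrm{Half}(-\nu,\omega^2\xi,\omega E)$.

Normalize the first eigenfunction in $L^2((0,\infty),t^{\nu}dt)$ and the second in $L^2((0,\infty),t^{-\nu}dt)$. Integration by parts gives

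$$E=P+\xi Q,\qquad\omega E=P'+\omega^2\xi Q'.$$

Here $P=\int_0^\infty(t|\phi'|^2+t^2|\phi|^2)t^\nu dt>0$ and $Q=\int_0^\infty|\phi|^2t^{\nu+1}dt>0$, and likewise $P',Q'>0$. Eliminating $E$ gives $-\xi=Z$. By (6.1), $0<\arg x_0<2\pi/3$. ∎

## 7. Sharpness and counterexamples

**Lemma 4.** Let $u_j$ solve (1.1) with bounded parameters $\alpha_j$. Suppose that $|x_j|\to\infty$ and that $u_j$ has no pole in $|x-x_j|<1$. Then

$$u_j'(x_j)/x_j\to0,\qquad\operatorname{dist}\big(u_j(x_j)^2/x_j,\ \{0,-\tfrac12\}\big)\to0.$$

*Proof.* It suffices to prove this along a subsequence of any given subsequence. Put

$$\Lambda_j=\max\big(|x_j|^{1/2},\,|u_j(x_j)|,\,|u_j'(x_j)|^{1/2}\big),\qquad W_j(z)=\Lambda_j^{-1}u_j(x_j+z/\Lambda_j).$$

Then $W_j$ is holomorphic in $|z|<\Lambda_j$ and

$$W_j''=2W_j^3+(x_j\Lambda_j^{-2}+z\Lambda_j^{-3})W_j-\alpha_j\Lambda_j^{-3}.$$

Pass to a subsequence along which $x_j\Lambda_j^{-2}\to A$ and the initial data at $z=0$ converge. Let $W$ solve $W''=2W^3+AW$ with the limiting data. Then

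$$\max(|A|,|W(0)|,|W'(0)|)=1.$$

A nonconstant solution of this equation is an elliptic function or one of its degenerations, of type $\tanh$, $1/\sinh$ or $1/z$. In each case it has a simple pole. By continuous dependence along paths, $W_j\to W$ uniformly on a small circle around that pole. This is impossible, because $\oint W_j\,dz=0$ for large $j$ while $\oint W\,dz\ne0$.

So $W$ is constant, and $W^2\in\{0,-A/2\}$. The normalization then forces $|A|=1$, and both limits follow. ∎

**Proof of Theorem 1(c).** Since $u$ is real, it suffices to treat the ray $\arg x=\pi/3$. Suppose that $u$ has only finitely many poles in $|\arg x-\pi/3|<\eta$, where we may take $\eta<\pi/3$. Let $\tilde u$ be the solution with the same $\alpha$ and $s_2=s_3=0$. The multiplier $s_3$ of $u$ is nonzero, so $u\ne\tilde u$.

By Theorems 1(a) and 3(a), Lemma 4 applies to both functions as $x\to\infty$ in $0\le\arg x\le\pi/3+\eta/2$. Both are $O(1/x)$ on the positive axis. By connectedness, both are $o(|x|^{1/2})$ throughout this sector.

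On the ray $\arg x=\pi/3$, Cauchy's estimate gives $u''=o(|x|^{-3/2})$. Hence

$$u=\frac{\alpha+u''}{x+2u^2}=O(1/x)$$

on this ray, and the same holds for $\tilde u$. So $d(r)=(u-\tilde u)(re^{i\pi/3})$ is $O(1/r)$, is not identically zero, and satisfies

$$d''=(-r+O(r^{-2}))\,d.$$

By variation of constants, $d=c_1(r)\operatorname{Ai}(-r)+c_2(r)\operatorname{Bi}(-r)$, where $(c_1,c_2)$ solves a linear system with integrable coefficients of size $O(r^{-5/2})$. Thus $(c_1,c_2)$ has a nonzero limit, and $\limsup r^{1/4}|d(r)|>0$. This contradicts $d=O(1/r)$. ∎

**Proof of Theorem 2(c).** The half-strip $\Pi=\{\operatorname{Re}x<-1,\ |\operatorname{Im}x|<1\}$ lies in the interior of $-S$. Suppose that $\alpha_j\downarrow-\frac12$ and that no $u_j=u_{HM}(\cdot\,;\alpha_j)$ has a pole in $\Pi$.

By Lemma 4, there is $X>2$, independent of $j$, such that for all $x\le-X$,

$$|u_j'(x)|\le|x|,\qquad u_j(x)^2/|x|\notin\{\tfrac14,1\}.$$

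Each $u_j$ is real and continuous on $\mathbb R$, and $u_j\sim\sqrt{|x|/2}$ at $-\infty$. Therefore

$$\tfrac12\sqrt{|x|}<u_j(x)<\sqrt{|x|}\qquad(x\le-X).$$

The function $w_j=x+2u_j^2-2u_j'$ is $O(|x|)$ there. By (2.5) it satisfies $w_j'+2u_jw_j=1+2\alpha_j$. Integrating from $-\infty$ gives

$$0<w_j(-X)=(1+2\alpha_j)\int_{-\infty}^{-X}\exp\Big(-2\int_t^{-X}u_j\Big)dt\le\frac{1+2\alpha_j}{\sqrt X}\longrightarrow0.$$

Along a subsequence, the bounded data $(u_j(-X),u_j'(-X))$ converge to those of a real solution $u$ of (1.1) with $\alpha=-\frac12$. Its function $w=x+2u^2-2u'$ satisfies $w'=-2uw$ and $w(-X)=0$, so $w\equiv0$. Hence $u=-g'/g$ for a nonzero real solution of $g''+\frac x2g=0$.

Such a $g$ has a zero $x_1>0$, which is a simple pole of $u$. The contour argument of Lemma 4 shows that, for large $j$ in the subsequence, $u_j$ has a pole in a small disc about $x_1$ contained in $S$. This contradicts Theorem 2(a).

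So $u_{HM}(\cdot\,;\alpha)$ has a pole in $\Pi$ for all $\alpha>-\frac12$ sufficiently close to $-\frac12$. By Theorem 1(a), that pole is not real. ∎
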